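\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Optimal weighted conditions for existence of solutions\\
to semilinear damped wave equation in exterior domain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We study the Dirichlet problem for $\pa_t^2u-\Delta u+\pa_tu=f(u)$, with $f$ of power type $p$, in a smooth exterior domain of $\R^N$ $(N\ge2)$. For every $p>1$, every nondecreasing radial weight and every large $T\le\infty$, we determine, up to a constant factor, how small the weighted energy norm of the data has to be to guarantee a unique solution up to time $T$. For the weight $\lr{x}^\lambda$ $(\lambda\ge0)$ and $f(u)=|u|^p$, small data global existence holds exactly when $p>1+\frac2N$ and $1+\frac4{N+2\lambda}\le p\le\frac{N+2}{N-2}$. In the other cases the sharp lifespan is obtained. This includes the double exponential lifespan in a general two-dimensional exterior domain.}
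\end{quote}

{\footnotesize{\it Mathematics Subject Classification}\/ (2020): 35L20, 35L71, 35B33, 35A02.}

\section{Introduction}
Let $\Omega\subset\R^N$ $(N\ge2)$ be a domain with bounded complement and $C^\infty$ boundary; the case $\Omega=\R^N$ is allowed. We are concerned with the problem
\begin{equation}\label{ndw}
\begin{cases}
\pa_t^2u-\Delta u+\pa_tu=f(u)&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\pa\Omega\times(0,T),\\
(u,\pa_tu)(0)=(u_0,u_1)\in H_0^1(\Omega)\times L^2(\Omega),
\end{cases}
\end{equation}
where $u$ is real-valued, $f\in C^1(\R)$, $p>1$ and
\begin{equation}\label{assf}
f(0)=0,\qquad |f(\xi)-f(\eta)|\le C_f(|\xi|+|\eta|)^{p-1}|\xi-\eta|.
\end{equation}
We write $p_F=1+\frac2N$ and $p_S=\frac{N+2}{N-2}$ ($p_S=\infty$ if $N\le2$). Our aim is to find the exact relation between the spatial decay of the data, their size, and the existence time.

In the whole space, Todorova--Yordanov \cite{TY} and Zhang \cite{Z} showed that $p_F$ is the critical exponent for compactly supported data. The lifespan for well localized data was studied by Li--Zhou \cite{LiZ}, Ikeda--Ogawa \cite{IOg} and Lai--Zhou \cite{LaZ}. Slowly decaying data were considered by Nakao--Ono \cite{NO}, Ikehata--Ohta \cite{IO}, Hayashi--Kaikina--Naumkin \cite{HKN} and Ikeda--Inui--Okamoto--Wakasugi \cite{IIOW}. The power $p=p_S$ was treated by Inui \cite{In} and Inui--Wakasugi \cite{IW}.

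In exterior domains, Ikehata \cite{Ik} proved global existence for $N=2$, $p>2$, and Ogawa--Takeda \cite{OT} proved blowup for $p<p_F$. Ikeda--Taniguchi--Wakasugi \cite{ITW} obtained global solutions for $L^r$ data by spectral methods, under conditions which imply $p\le\frac N{N-2}$ and $N\le6$. For $N=p=2$, Ikeda--Sobajima \cite{IS2} bounded the lifespan from above by $\exp\exp(C/\ep)$. A matching lower bound was proved by Ikeda--Sobajima--Taniguchi--Wakasugi \cite{ISTW} for radial solutions outside a disc.

Our starting point is the main theorem of Sobajima \cite{S}. It assumes
\begin{equation}\label{old}
0\le\lambda<\frac N2,\qquad 1<p\le\frac N{N-2},
\end{equation}
and that $\lr x^\lambda(u_0,\nabla u_0,u_1)$ has small $L^2$-norm $\ep$, where $\lr x^2=1+|x|^2$. It gives a global solution if $p\ge1+\frac4{N+2\lambda}$, and a lifespan of at least $c\,\ep^{-(\frac1{p-1}-\frac{N+2\lambda}4)^{-1}}$ otherwise. In the present paper we remove both upper restrictions in \eqref{old}, replace $\lr x^\lambda$ by an arbitrary nondecreasing radial weight, and show that the resulting condition is optimal.

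\begin{definition}[Weak solution]
A weak solution of \eqref{ndw} in $(0,T)$ is a function $u\in C([0,T);H^1_0(\Omega))\cap C^1([0,T);L^2(\Omega))$ with $f(u)\in L^1_{\rm loc}(\Omega\times[0,T))$ which takes the initial data and satisfies the equation in the sense of distributions.
\end{definition}

For $p\le\frac N{N-2}$ this agrees with the notion in \cite{S}. Note that no Strichartz norm is assumed to be finite.

\begin{definition}[Lifespan]
The lifespan $T_*(u_0,u_1)$ is the supremum of those $T>0$ for which \eqref{ndw} has exactly one weak solution in $(0,T)$. It is $0$ if there is no such $T$.
\end{definition}

For $\rho\ge1$ and $T\in(0,\infty]$ we put
\begin{gather*}
\ell(\rho)=\begin{cases}1+\log\rho&\text{if }N=2,\ \Omega\ne\R^2,\\ 1&\text{otherwise},\end{cases}
\qquad \varphi(\rho)=\rho^{\frac N4}\ell(\rho),\\
\kappa(\rho)=\big(\rho^{\frac N2}\ell(\rho)\big)^{1-p},\qquad
K_T(\rho)=\Big(\int_\rho^{2+2T}\kappa(\sigma)\,d\sigma\Big)^{\frac1{p-1}}.
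\end{gather*}
To a nondecreasing function $\omega:[1,\infty)\to[1,\infty)$ we associate
\begin{gather*}
\|(u_0,u_1)\|_\omega^2=\int_\Omega\big(|\nabla u_0|^2+u_0^2+u_1^2\big)\,\omega(\lr x^2)\,dx,\\
W_\omega(\rho)^2=1+\int_1^\rho\frac{\varphi(\sigma)^2}{\omega(\sigma)}\frac{d\sigma}\sigma,\qquad
\Lambda_\omega(T)=\sup_{1\le\rho<1+T}W_\omega(\rho)K_T(\rho).
\end{gather*}
The main result says that $1/\Lambda_\omega(T)$ is the admissible size of the data.

\begin{theorem}\label{main}
Let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing.
\begin{itemize}
\item[\bf(i)] Let $f$ satisfy \eqref{assf} with $1<p\le p_S$. There is $c_*>0$, depending only on $\Omega,p,C_f$, such that for every $T\in(0,\infty]$,
\[
\|(u_0,u_1)\|_\omega\,\Lambda_\omega(T)\le c_*\quad\Longrightarrow\quad T_*(u_0,u_1)\ge T.
\]
\item[\bf(ii)] Let $f(u)=|u|^p$ with $1<p\le p_S$. There are $C_*,T_0>0$, depending only on $\Omega,p,\omega$, with the following property. If $T\in[T_0,\infty]$ and $\ep\Lambda_\omega(T)>C_*$, then for some compactly supported data with $\|(u_0,u_1)\|_\omega=\ep$ there is no weak solution in $(0,T)$.
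\item[\bf(iii)] Let $f(u)=|u|^p$ with $p>p_S$. For every $\ep>0$ there are compactly supported data with $\|(u_0,u_1)\|_\omega=\ep$ which have no weak solution in any interval $(0,T)$.
\end{itemize}
\end{theorem}

Part {\bf(i)} follows from a statement about individual data in which no weight appears. Let $\Omega_\rho=\{x\in\Omega\,;\,\lr x^2\ge\rho\}$, so that $\Omega_\rho=\Omega$ for $\rho\le1$. Set
\begin{gather*}
D(\rho)^2=\int_{\Omega_\rho}\big(|\nabla u_0|^2+u_0^2+u_1^2\big)dx,\\
M(\rho)=D(1)+\int_1^\rho D(\sigma)\varphi'(\sigma)\,d\sigma,\qquad b(\rho)=\frac{M(\rho)}{\varphi(\rho)}.
\end{gather*}
We also use the densities
\[
\cE=u^2+(1+t)\big(|\nabla u|^2+|\pa_tu|^2\big),\qquad \cD=|\nabla u|^2+(1+t)|\pa_tu|^2.
\]

\begin{theorem}\label{tail}
Let $f$ satisfy \eqref{assf} with $1<p\le p_S$. There are $\delta_0,C>0$, depending only on $\Omega,p,C_f$, such that the following holds. If $T\in(0,\infty]$ and
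\begin{equation}\label{delta}
\delta:=\sup_{1\le\rho<1+T}\big(M(\rho)K_T(\rho)\big)^{p-1}\le\delta_0,
\end{equation}
then \eqref{ndw} has exactly one weak solution in $(0,T)$. For $0\le t<T$ and $1+t\le\rho\le1+T$ it satisfies
\begin{align}
\int_\Omega\cE(x,t)\,dx+\int_{(t-1)_+/2}^t\int_\Omega\cD\,dx\,ds&\le C\,b(1+t)^2,\label{est1}\\
\int_{\Omega_\rho}\cE(x,t)\,dx+\int_0^t\!\!\int_{\Omega_\rho}\cD\,dx\,ds&\le C\,b(\rho)^2.\label{est2}
\end{align}
\end{theorem}

The norm of \cite{S} corresponds to $\omega(\rho)=\rho^\lambda$; we denote it by $\|\cdot\|_\lambda$. Let
\[
T_\lambda(\ep)=\inf\{T_*(u_0,u_1)\,;\,\|(u_0,u_1)\|_\lambda\le\ep\}.
\]

\begin{corollary}\label{cor}
Let $\lambda\ge0$ and $f(u)=|u|^p$. Then $T_\lambda(\ep)=\infty$ for small $\ep>0$ if and only if
\begin{equation}\label{range}
p>p_F\quad\text{and}\quad 1+\frac4{N+2\lambda}\le p\le p_S.
\end{equation}
If $p>p_S$, then $T_\lambda(\ep)=0$. In the remaining cases, as $\ep\to0$,
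\[
\begin{array}{lll}
\lambda<\frac N2,& p<1+\frac4{N+2\lambda}:& T_\lambda(\ep)\asymp\ep^{-(\frac1{p-1}-\frac{N+2\lambda}4)^{-1}},\\[3pt]
\lambda=\frac N2,& p<p_F:& T_\lambda(\ep)\asymp\big(\ep|\log\ep|^{\frac12}\big)^{-(\frac1{p-1}-\frac N2)^{-1}},\\[3pt]
\lambda=\frac N2,& p=p_F:& \log T_\lambda(\ep)\asymp\ep^{-\frac2{N+1}},\\[3pt]
\lambda>\frac N2,& p<p_F:& T_\lambda(\ep)\asymp\big(\ep/\ell(\ep^{-1})\big)^{-(\frac1{p-1}-\frac N2)^{-1}},\\[3pt]
\lambda>\frac N2,& p=p_F,\ \ell\equiv1:& \log T_\lambda(\ep)\asymp\ep^{-\frac2N},\\[3pt]
\lambda>1,& p=N=2,\ \Omega\ne\R^2:& \log\log T_\lambda(\ep)\asymp\ep^{-1}.
\end{array}
\]
The global existence and the lower bounds hold for every $f$ satisfying \eqref{assf}. If $\lambda<\frac N2$ and \eqref{range} holds, then the small global solutions satisfy
\begin{equation}\label{wee}
\sup_{t\ge0}\int_\Omega\cE\,(1+t+|x|^2)^\lambda dx+\int_0^\infty\!\!\int_\Omega\cD\,(1+t+|x|^2)^\lambda dx\,dt\le C\|(u_0,u_1)\|_\lambda^2.
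\end{equation}
\end{corollary}

\begin{remark}
Corollary \ref{cor} contains the main theorem of \cite{S}, including its weighted estimates. When $\lambda<\frac{N-4}2$, that theorem yields global existence for no $p$, whereas the range \eqref{range} is never empty. The last line of the table extends the lower bound of \cite{ISTW} to arbitrary obstacles and nonradial weighted data. Upper bounds of the type appearing for $\lambda>\frac N2$ were known \cite{IS1,IS2}, and our proof of Theorem \ref{main} {\bf(ii)} uses the method of those papers.
\end{remark}

\begin{remark}
The theorems also reach data between the power weights. If $p_F<p<1+\frac4N$, then \eqref{delta} holds with $T=\infty$ whenever $|u_0|+|\nabla u_0|+|u_1|\le\ep\lr x^{-\frac2{p-1}}$ with small $\ep$. This is the self-similar decay, which \cite{S} just misses. Optimality in Theorem \ref{main} refers to the worst data of a given norm; particular data may live longer.
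\end{remark}

\begin{remark}
For $p>\frac N{N-2}$ the energy method does not give uniqueness. In domains with $N=3,4$, the energy critical wave equation was solved in Strichartz classes by Burq--Lebeau--Planchon \cite{BLP} and Blair--Smith--Sogge \cite{BSS}. For uniqueness without such a class, see \cite{IW,LMZZ} and the references there. As in \cite{BLP}, we start from a spectral cluster estimate, quoted as Proposition \ref{cluster}. For $N\ge4$ it comes from the recent preprint \cite{Cl}. It is used only for uniqueness and strong continuity in time, and is needed only when $p>\frac N{N-2}$. The construction of a finite energy solution satisfying \eqref{est1}--\eqref{est2} does not depend on it.
\end{remark}

The restriction $\lambda<\frac N2$ in \cite{S} comes from the positivity of the self-similar heat solutions used there as weights. We use cut-off functions instead, and estimate the energy on all the sets $\Omega_\rho$ at the same time. The errors made by the cut-offs are controlled by the unweighted $L^2$-norm, whose decay is read off from the heat semigroup.

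Section \ref{pre} collects the linear estimates and a localized energy inequality. The theorems and the corollary are proved in Section \ref{proof}. Section \ref{oned} comments on dimension one.

\section{Preliminaries}\label{pre}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\Delta$ for the Dirichlet Laplacian. Sums over $\rho$ or $\rho'$ run over the dyadic numbers $1,2,4,\dots$. Except in the proof of Theorem \ref{main} {\bf(iii)} we assume $1<p\le p_S$, and we put
\[
\theta=\frac{N(p-1)}4,\qquad\beta=\frac\theta{p+1}\in\Big(0,\frac12\Big].
\]
The Gagliardo--Nirenberg inequality then reads
\begin{equation}\label{GN}
\|w\|_{p+1}^{p+1}\le C\|w\|_2^{p+1-2\theta}\|\nabla w\|_2^{2\theta},\qquad w\in H_0^1(\Omega).
\end{equation}

\subsection{The decay rate and the linear problem}
By the definitions,
\begin{equation}\label{id}
\rho^{-\theta}b(\rho)^{p-1}=M(\rho)^{p-1}\kappa(\rho).
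\end{equation}

\begin{lemma}\label{rate}
Let $T<\infty$, and let $\delta$ be defined as in \eqref{delta}.
\begin{itemize}
\item[\bf(i)] $D\le b$, and $b(\rho')\le b(\rho)\le(\rho'/\rho)^{\frac N4+1}b(\rho')$ for $1\le\rho\le\rho'$.
\item[\bf(ii)] $\rho^{(1-\theta)_+}b(\rho)^{p-1}\le C\delta$ for $1\le\rho\le1+T$.
\item[\bf(iii)] For $1\le\tau\le1+T$,
\[
\int_1^\tau M^p\kappa\,d\sigma+\sum_{\rho\le\tau}\rho M(\rho)^p\kappa(\rho)\le C\delta M(\tau).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Since $D$ is nonincreasing and $\varphi(1)=1$, we have $M\ge D\varphi$. Hence $b'=(D-b)\varphi'/\varphi\le0$. The last inequality in (i) holds because $M$ is nondecreasing and $\ell(\rho)/\rho$ is nonincreasing.

By \eqref{id} and $\rho\kappa(\rho)\le C\int_\rho^{2\rho}\kappa$, we get $\rho^{1-\theta}b(\rho)^{p-1}\le C\delta$. In particular $b(\rho)^{p-1}\le b(1)^{p-1}\le C\delta$. This proves (ii).

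Integration by parts gives
\[
\int_1^\tau M^p\kappa\,d\sigma\le M(1)^pK_T(1)^{p-1}+p\int_1^\tau(MK_T)^{p-1}M'\,d\sigma\le p\,\delta M(\tau).
\]
By (i), $M(2\rho)\le CM(\rho)$. So the terms with $\rho\ge2$ in the sum are bounded by $C\int_{\rho/2}^\rho M^p\kappa$. The term with $\rho=1$ is bounded by (ii).
\end{proof}

Let $S(t)g$ be the solution of the linear problem ($f=0$) with data $(0,g)$. The next proof compares $S(t)$ with the heat semigroup through the spectral theorem, as in \cite{ITW}. The logarithmic gain for the heat semigroup in two dimensions is well known; see \cite{GS}.

\begin{lemma}\label{lin}
Let $(r,\gamma)=(2,0)$ or $(r,\gamma)=(\frac{p+1}p,\beta)$. For $g\in L^2\cap L^r$ and $t\ge0$,
\begin{equation}\label{lin1}
\|S(t)g\|_2\le\frac C{\varphi(1+t)}\sum_{\rho\le1+t}\varphi(\rho)\rho^{-\gamma}\|g\|_{L^r(\Omega_\rho)}\le C(1+t)^{-\gamma}\|g\|_r.
\end{equation}
When $r=2$, the same holds for $\pa_tS(t)$.
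\end{lemma}
\begin{proof}
In both cases $\gamma=\frac N2(\frac1r-\frac12)<\frac N4$, which gives the second inequality. Put $\tau=1+t$. We have $S(t)=m(t,-\Delta)$, where $m_{tt}+m_t+\xi m=0$, $m(0,\xi)=0$ and $m_t(0,\xi)=1$. The explicit formula for $m$ shows that
\[
|m|+|m_t|\le Ce^{-\tau\xi/10}\quad(0\le\xi\le1),\qquad \sqrt\xi\,|m|+|m_t|\le Ce^{-t/2}\quad(\xi\ge1).
\]
Since $L^r\subset H^{-1}$, we obtain
\[
\|S(t)g\|_2\le C\|e^{\tau\Delta/10}g\|_2+Ce^{-t/2}\|g\|_r,
\]
and likewise for $\pa_tS(t)$ when $r=2$. The last term is dominated by the term $\rho=1$ in \eqref{lin1}.

We claim that $e^{\tau\Delta/20}1\le C\ell(\lr x^2)/\ell(\tau)$. This is clear if $\ell\equiv1$. Otherwise $N=2$, and the obstacle contains a disc $B(x_0,r_0)$. Let $G_s$ be the Gauss kernel and $R>r_0$. The function
\[
\frac{\log(|x-x_0|/r_0)}{\log(R/r_0)}+G_s*1_{B(x_0,R)}
\]
is a nonnegative solution of the heat equation in $\Omega$ with initial value at least $1$. So it dominates $e^{s\Delta}1$. Its second term is at most $R^2/(4s)$. The choice $s=\tau/20$, $R=2r_0\tau^{1/4}$ proves the claim.

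The Dirichlet heat kernel is symmetric and dominated by $G_s$. Hence, if $h$ vanishes on $\Omega_{2\rho}$, the claim and H\"older's inequality yield
\[
\|e^{\tau\Delta/10}h\|_2\le C\tau^{-\frac N4}\|e^{\tau\Delta/20}h\|_1\le C\frac{\ell(\rho)}{\varphi(\tau)}\|h\|_1\le C\frac{\varphi(\rho)}{\varphi(\tau)}\rho^{-\gamma}\|h\|_r.
\]
If $\tau/2<\rho\le\tau$, the resulting bound holds for every $h$, by the usual $L^r$-$L^2$ estimate. It remains to split $g$ into its parts on $\Omega_\rho\setminus\Omega_{2\rho}$ for dyadic $\rho\le\tau/2$, and the rest.
\end{proof}

\subsection{A localized energy inequality}
Suppose that
\begin{equation}\label{lip}
f\text{ is globally Lipschitz},\qquad|f(\xi)|\le C_f|\xi|^p.
\end{equation}
Then \eqref{ndw} has a unique global weak solution. The following lemma combines the two usual multipliers, as in \cite[Section 3]{S}.

\begin{lemma}\label{energy}
Assume \eqref{lip}. Let $a\ge0$, and let $\chi=\chi(x)$ be bounded and Lipschitz. Then, with $C$ depending only on $a,p,C_f$,
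\begin{align*}
&(1+t)^a\int_\Omega\chi^2\cE(t)\,dx+\int_0^t(1+s)^a\int_\Omega\chi^2\cD\,dx\,ds\\
&\quad\le C\int_\Omega\chi^2\big(\cE(0)+|u_0|^{p+1}\big)dx+C(1+t)^{a+1}\int_\Omega\chi^2|u(t)|^{p+1}dx\\
&\qquad+C\int_0^t(1+s)^a\int_\Omega\Big(|\nabla\chi|^2\cE+\frac a{1+s}\chi^2u^2+\chi^2|u|^{p+1}\Big)dx\,ds.
\end{align*}
\end{lemma}
\begin{proof}
Let $F(\xi)=\int_0^\xi f$, and put
\[
E=\int_\Omega\chi^2\big(|\nabla u|^2+u_t^2-2F(u)\big)dx,\qquad J=\int_\Omega\chi^2(2uu_t+u^2)\,dx.
\]
Since $f(u)\in C([0,\infty);L^2)$, the following computations are justified by approximation in the linear equation:
\begin{align*}
E'&=-2\int\chi^2u_t^2-4\int\chi u_t\nabla\chi\cdot\nabla u\le-\int\chi^2u_t^2+4\int|\nabla\chi|^2|\nabla u|^2,\\
J'&=2\int\chi^2\big(u_t^2-|\nabla u|^2+uf(u)\big)-4\int\chi u\nabla\chi\cdot\nabla u\\
&\le\int\chi^2\big(2u_t^2-|\nabla u|^2+2uf(u)\big)+4\int|\nabla\chi|^2u^2.
\end{align*}
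Let $\sigma=t_0+t$, where $t_0=t_0(a)$ is large. Then
\begin{align*}
\frac d{dt}\big[\sigma^{a+1}E+(a+2)\sigma^aJ\big]\le{}&-\sigma^a\int\chi^2\Big(|\nabla u|^2+\frac\sigma2u_t^2\Big)\\
&+C\sigma^a\int\Big(|\nabla\chi|^2\cE+\frac a\sigma\chi^2u^2+\chi^2|u|^{p+1}\Big).
\end{align*}
Moreover, $\sigma(|\nabla u|^2+u_t^2)+(a+2)(2uu_t+u^2)\asymp\cE$. Integration in time completes the proof.
\end{proof}

\subsection{Space-time estimates}\label{st}
In this subsection $N\ge3$. Let $q_0=5$ if $N=3$, and $q_0=\frac{6N+4}{3N-4}$ if $N\ge4$. What matters is that
\[
q_0<2^*:=\frac{2N}{N-2}.
\]
The following estimate is due to Smith--Sogge \cite[Theorem 7.1]{SS} for $N=3$. For $N\ge4$ it was conjectured in \cite[(1.9)]{SS} and proved in \cite{Cl}.

\begin{proposition}[\cite{SS,Cl}]\label{cluster}
Let $O\subset\R^N$ be a bounded smooth domain with Dirichlet Laplacian $\Delta_O$. Then for $k\ge1$,
\[
\big\|1_{[k-1,k)}(\sqrt{-\Delta_O})w\big\|_{L^{q_0}(O)}\le Ck^{\frac{N-1}2-\frac N{q_0}}\|w\|_{L^2(O)}.
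\]
\end{proposition}

Let $A=(1-\Delta)^{1/2}$ on $L^2(\Omega)$. For a closed interval $I\subset[0,1]$ we write $L^{q,r}(I)=L^q_x(\Omega;L^r_t(I))$, and we set $\gamma(q,r)=\frac N2-\frac Nq-\frac1r$. If $I$ is divided into intervals $I_k$, then
\begin{equation}\label{glue}
\|w\|_{L^{q,r}(I)}^m\le\sum_k\|w\|_{L^{q,r}(I_k)}^m,\qquad m=\min\{q,r\}.
\end{equation}
For continuous $z:I\to L^2(\Omega)$ let
\[
\|z\|_{V(I)}=\sup_I\|z(t)\|_2+\sup_{t_0<\dots<t_n}\Big(\sum_k\|z(t_k)-z(t_{k-1})\|_2^2\Big)^{\frac12}.
\]
The passage from clusters to waves in the next lemma goes back to \cite{MSS}; see also \cite{BLP}. The use of the quadratic variation is taken from Koch--Tataru \cite{KT}.

\begin{lemma}\label{str}
Let $q_0\le q<\infty$, $2<r<\infty$, $\nu\in\{0,1\}$ and $\gamma=\gamma(q,r)+\nu$. Then
\begin{align}
\|\nabla^\nu e^{-itA}A^{-\gamma}\phi\|_{L^{q,r}(I)}&\le C\|\phi\|_2,\label{str1}\\
\|\nabla^\nu e^{-itA}A^{-\gamma}z(t)\|_{L^{q,r}(I)}&\le C\|z\|_{V(I)}.\label{str2}
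\end{align}
\end{lemma}
\begin{proof}
Put $\mu=\frac{N-1}2-\frac N{q_0}\in(0,\frac12)$. We have $\sum_{j\ge1}j^{2\mu}(1+|j^2-k^2|/k)^{-2}\le Ck^{2\mu}$. So Proposition \ref{cluster} and the Schwarz inequality give
\[
\|w\|_{L^{q_0}(O)}\le Ck^\mu\big(\|w\|_{L^2(O)}+k^{-1}\|(\Delta+k^2)w\|_{L^2(O)}\big),\qquad w\in H^2\cap H^1_0(O).
\]
Let $\Pi_k=1_{[k,k+1)}(A)$ and $w=\Pi_kw$. Then $\|\nabla w\|_2+\|(\Delta+k^2)w\|_2\le Ck\|w\|_2$. Cover $\Omega$ by $\Omega\cap B(0,R)$, with $R$ large, and by unit balls in $\Omega$ with bounded overlap. Take a subordinate partition of unity with bounded derivatives, and apply the last display to each piece of $w$. Since $q_0\ge2$, summation gives $\|w\|_{q_0}\le Ck^\mu\|w\|_2$.

Now write $w=e^{\Delta/k^2}(e^{-\Delta/k^2}w)$ and use the $L^{q_0}$-$L^q$ estimate of the heat semigroup. Use also the elliptic estimate $\|\nabla w\|_q^2\le C\|w\|_q\|A^2w\|_q$. We obtain
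\[
\|\nabla^\nu\Pi_k\phi\|_q\le Ck^{\frac{N-1}2-\frac Nq+\nu}\|\Pi_k\phi\|_2.
\]
Let $A_0=\sum_kk\Pi_k$. The Sobolev inequality on the circle, in the variable $t$, and Minkowski's inequality imply
\[
\|\nabla^\nu e^{-itA_0}\phi\|_{L^{q,r}(I)}^2\le C\sum_kk^{1-\frac2r}\|\nabla^\nu\Pi_k\phi\|_q^2\le C\|A^\gamma\phi\|_2^2.
\]
Since $\|A-A_0\|\le1$, we get \eqref{str1} by expanding $e^{-it(A-A_0)}$ in a power series.

For \eqref{str2}, let $\|z\|_{V(I)}=1$. Define a step function $z_n$ by updating its value each time $z$ has moved a distance $2^{-n}$. It has at most $4^n+1$ steps. So $z_{n+1}-z_n$ has $O(4^n)$ steps, with values of norm $O(2^{-n})$. By \eqref{str1} and \eqref{glue}, its contribution is $O(2^{-n}4^{n/m})$. This is summable because $m>2$.
\end{proof}

\section{Proof of main theorem (Theorem \ref{main})}\label{proof}
\subsection{A priori estimates}
\begin{proposition}\label{apriori}
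Assume \eqref{lip}. There are $\delta_0,C>0$, depending only on $\Omega,p,C_f$, such that \eqref{delta} implies \eqref{est1} and \eqref{est2}.
\end{proposition}
\begin{proof}
We may assume that $T<\infty$ and that the data are not zero. Write $\tau=1+t$. For $t^*\le T$, let $X=X(t^*)$ be the least number such that
\begin{equation}\label{boot}
\int_\Omega\cE(t)\le X^2b(\tau)^2,\qquad\int_{\Omega_\rho}\cE(t)+\int_0^t\!\!\int_{\Omega_\rho}\cD\le X^2b(\rho)^2
\end{equation}
whenever $0\le t\le t^*$ and $\tau\le\rho\le1+T$. The function $X$ is continuous, and $X(0)\le1$ because $D\le b$. Below, $t\le t^*$.

\smallskip
{\bf Step 1: the nonlinear term.} Let $\tau\le\rho\le1+T$. Choose $0\le\chi_\rho\le1$ with $\chi_\rho=1$ on $\Omega_\rho$, $\chi_\rho=0$ outside $\Omega_{\rho/2}$, and $|\nabla\chi_\rho|^2\le C/\rho$. We use the second inequality in \eqref{boot} up to time $\rho/2-1$, and the first one afterwards. With Lemma \ref{rate} (i), this gives
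\begin{equation}\label{half}
\int_{\Omega_{\rho/2}}\cE(t)+\int_0^t\!\!\int_{\Omega_{\rho/2}}|\nabla u|^2\le CX^2b(\rho)^2.
\end{equation}
Hence $w=\chi_\rho u$ satisfies
\[
\|w(t)\|_2^2+\tau\|\nabla w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\,ds\le CX^2b(\rho)^2.
\]
By \eqref{GN},
\begin{equation}\label{Lp}
\|u(t)\|_{p+1}\le C\tau^{-\beta}Xb(\tau),\qquad\|\chi_\rho u(t)\|_{p+1}\le C\tau^{-\beta}Xb(\rho).
\end{equation}
Moreover,
\begin{equation}\label{NL}
\begin{split}
\tau\|\chi_\rho u(t)\|_{p+1}^{p+1}+\int_0^t\|\chi_\rho u\|_{p+1}^{p+1}ds&\le C\rho^{(1-\theta)_+}(Xb(\rho))^{p+1}\\
&\le C\delta X^{p+1}b(\rho)^2.
\end{split}
\end{equation}
Indeed, if $\theta<1$ we integrate \eqref{Lp}. If $\theta\ge1$ we use $\|w\|_{p+1}^{p+1}\le C(Xb(\rho))^{p-1}\|\nabla w\|_2^2$. The last inequality is Lemma \ref{rate} (ii). In the same way,
\begin{equation}\label{NL0}
\tau\|u(t)\|_{p+1}^{p+1}\le C\delta X^{p+1}b(\tau)^2.
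\end{equation}

{\bf Step 2: the $L^2$-norm.} We claim that
\begin{equation}\label{L2}
\|u(t)\|_2\le C(1+\delta X^p)\,b(\tau).
\end{equation}
By Duhamel's formula,
\[
u(t)=S(t)(u_0+u_1)+\pa_tS(t)u_0+\int_0^tS(t-s)f(u(s))\,ds.
\]
By Lemma \ref{lin}, the linear part is bounded by $C\varphi(\tau)^{-1}\sum_{\rho\le\tau}\varphi(\rho)D(\rho)\le Cb(\tau)$.

Let $r=\frac{p+1}p$ and $\sigma=1+s$. By \eqref{Lp}, for all $1\le\rho\le1+T$,
\[
\|f(u(s))\|_{L^r(\Omega_\rho)}\le CX^p\sigma^{-p\beta}\,b(\max\{\rho,\sigma\})^p.
\]
Recall that $(p+1)\beta=\theta$ and $\beta<1$. By the second bound in \eqref{lin1}, the integral over $[t/2,t]$ is at most $CX^p\tau^{1-\theta}b(\tau)^p\le C\delta X^pb(\tau)$. By the first bound, the integral over $[0,t/2]$ is at most $CX^p\varphi(\tau)^{-1}(I_1+I_2)$, where
\begin{align*}
I_1&=\int_1^\tau\sum_{\rho\le\sigma}\varphi(\rho)\rho^{-\beta}\,\sigma^{-p\beta}b(\sigma)^p\,d\sigma,\\
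I_2&=\sum_{\rho\le\tau}\varphi(\rho)\rho^{-\beta}b(\rho)^p\int_1^\rho\sigma^{-p\beta}d\sigma.
\end{align*}
Since $\beta<\frac N4$, \eqref{id} gives $I_1\le C\int_1^\tau M^p\kappa$. If $p\beta<1$, it also gives $I_2\le C\sum_{\rho\le\tau}\rho M(\rho)^p\kappa(\rho)$. If $p\beta\ge1$, then
\[
I_2\le M(\tau)\,b(1)^{p-1}\sum_\rho\rho^{-\beta}\log\rho.
\]
In both cases Lemma \ref{rate} shows that $I_1+I_2\le C\delta M(\tau)$. This proves \eqref{L2}.

\smallskip
{\bf Step 3: the total energy.} Put $B=(1+\delta X^p)^2+\delta X^{p+1}$. Apply Lemma \ref{energy} with $\chi=1$ and $a=\frac N2+3$. By Lemma \ref{rate} (i),
\[
b(1)^2+\int_1^\tau\sigma^{a-1}b(\sigma)^2d\sigma\le C\tau^ab(\tau)^2.
\]
Therefore \eqref{NL0} and \eqref{L2} imply
\begin{equation}\label{total}
\int_\Omega\cE(t)+\tau^{-a}\int_0^t(1+s)^a\int_\Omega\cD\le CB\,b(\tau)^2.
\end{equation}

{\bf Step 4: the tails.} Let $\tau\le\rho\le1+T$. Apply Lemma \ref{energy} with $\chi=\chi_\rho^{(p+1)/2}$ and $a=0$. By \eqref{NL} and $D(\rho/2)\le Cb(\rho)$,
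\[
\int_{\Omega_\rho}\cE(t)+\int_0^t\!\!\int_{\Omega_\rho}\cD\le CB\,b(\rho)^2+\frac C\rho\int_0^t\!\!\int_{\Omega_{\rho/2}}\cE\,dx\,ds.
\]
Let $0<\eta<1$. By \eqref{half}, the times with $1+s\le\eta\rho$ contribute at most $C\eta X^2b(\rho)^2$ to the last term. By \eqref{total} and Lemma \ref{rate} (i), the other times contribute at most $C_\eta B\,b(\rho)^2$.

Together with \eqref{total}, this shows that $X^2\le C\eta X^2+C_\eta B$. Fixing $\eta$ small, we arrive at
\[
X^2\le C_1\big((1+\delta X^p)^2+\delta X^{p+1}\big)
\]
with $C_1\ge1$. If $\delta_0$ is small, this excludes the value $X^2=2C_1$. By continuity, $X^2<2C_1$ up to time $T$. Now \eqref{total} and \eqref{boot} are the desired estimates.
\end{proof}

\subsection{Continuity and uniqueness of small solutions}
\begin{proposition}\label{unique}
Assume \eqref{assf}. There is $\ep_0>0$, depending only on $\Omega,p,C_f$, with the following property. Let $T\le1$, and let $u$ be a distributional solution of the equation with
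\[
\|(u,\pa_tu)\|_{L^\infty(0,T;H_0^1\times L^2)}\le\ep\le\ep_0.
\]
Then $(u,\pa_tu)\in C([0,T];H^1_0\times L^2)$. Two such solutions with the same initial data coincide.
\end{proposition}

We first estimate the frequency $2^j$ on time intervals of length $2^{-j}$, and then double all the lengths simultaneously. Frequency dependent intervals are a familiar device; see for example \cite{BGT}.

\begin{proof}
If $N\le2$ or $p\le\frac N{N-2}$, then $f:H^1_0\to L^2$ is locally Lipschitz and the assertion is standard. So let $N\ge3$.

The function $v=e^{t/2}u$ solves
\[
\pa_t^2v+A^2v=g(t,v):=\tfrac54v+e^{t/2}f(e^{-t/2}v).
\]
Cutting off $\pa_vg$ near $v=0$, we write $g=g_1+g_2$, where
\[
g_i(t,0)=0,\qquad|\pa_vg_1|\le C,\qquad|\pa_vg_2|\le C|v|^{p_S-1}.
\]
We omit the variable $t$ in $g$ from now on. Put $z=e^{itA}(Av+i\pa_tv)$. Then
\[
v={\rm Re}\,e^{-itA}A^{-1}z,\qquad z'=ie^{itA}g(v),\qquad\|z\|_2+\|A^{-1}z'\|_2\le C\ep.
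\]

{\bf Step 1: exponents.} Take $q<2^*$ close to $2^*$, and define $r,q_1,r_1,q_2$ by
\[
\gamma(q,r)=\frac12,\quad\frac{p_S-1}{q_1}=1-\frac2q,\quad\frac{p_S-1}{r_1}=1-\frac2r,\quad\frac1{q_2}=1-\frac{p_S}q.
\]
Then $q>q_0$, $2<r<q$, $2<r_1<\infty$ and $2^*<q_1,q_2<\infty$. Direct computation gives
\begin{equation}\label{expo}
\gamma(q_1,r_1)=1,\qquad\alpha:=1-\gamma(q,q)>\frac1q,\qquad\gamma(q_2,q_2)=p_S\alpha.
\end{equation}
Write $Y=L^{q,r}(I)$ and $Z=L^{q_1,r_1}(I)$. By H\"older's inequality,
\begin{equation}\label{hol}
\int_I\!\int_\Omega|w_1|^{p_S-1}|w_2||w_3|\le\|w_1\|_Z^{p_S-1}\|w_2\|_Y\|w_3\|_Y.
\end{equation}

{\bf Step 2: the quantity to be estimated.} For $j\ge0$ let $P_j=1_{[2^j,2^{j+1})}(A)$, $v_j=P_jv$, $v_{\le j}=\sum_{i\le j}v_i$ and $v_{>j}=v-v_{\le j}$. For $I\subset[0,T]$ and $n\ge0$ put
\[
c_j(I)=\|P_jz\|_{V(I)},\qquad X_n=\sup_{j\ge0}\ \sup_{|I|\le2^{n-j}}\Big(\sum_{l\le j}c_l(I)^2\Big)^{\frac12}.
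\]
Let $t_I$ be the left endpoint of $I$. Since $c_l(I)\le\|P_lz(t_I)\|_2+C\ep2^l|I|$, we have $X_0\le C\ep$. Bisecting intervals, we get $X_{n+1}\le2X_n$. We shall prove that
\begin{equation}\label{key}
X_n\le C_2\ep+C_2X_n^{p_S}
\end{equation}
with $C_2$ independent of $n$.

Fix $j$ and $I$ with $|I|\le2^{n-j}$, and write $c_i=c_i(I)$. Lemma \ref{str} gives, for $i\le j$,
\begin{equation}\label{low}
\|v_{\le i}\|_Z\le CX_n,\qquad\|v_i\|_Y\le C2^{-i/2}c_i,\qquad\|\nabla v_i\|_Y\le C2^{i/2}c_i.
\end{equation}
For $i>j$, divide $I$ into $2^{i-j}$ equal intervals $J$. On each of them $c_i(J)\le X_n$. By Lemma \ref{str} and \eqref{glue},
\[
\|v_i\|_Y\le C2^{\frac{i-j}r}2^{-\frac i2}X_n,\qquad\|v_i\|_{L^{q,q}(I)}\le C2^{\frac{i-j}q}2^{-\alpha i}X_n.
\]
Since $\frac1r<\frac12$ and $\frac1q<\alpha$, we can sum over $i>j$:
\begin{equation}\label{high}
\|v_{>j}\|_Y\le C2^{-j/2}X_n,\qquad\|v_{>j}\|_{L^{q,q}(I)}\le C2^{-\alpha j}X_n.
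\end{equation}

{\bf Step 3: proof of \eqref{key}.} Let $l\le j$. By duality, the quadratic variation of $P_lz$ on $I$ is the supremum of $|\int_I\int_\Omega g(v)\bar\phi|$ over the functions
\[
\phi=\sum_k1_{I_k}(t)e^{-itA}\phi_k,\qquad\phi_k=P_l\phi_k,\qquad\sum_k\|\phi_k\|_2^2\le1,
\]
where the $I_k\subset I$ are disjoint intervals. By \eqref{str1}, \eqref{glue} and \eqref{expo},
\begin{gather*}
\|\phi\|_Y\le C2^{l/2},\qquad\|\phi\|_{L^{q_2,q_2}(I)}\le C2^{p_S\alpha l},\\
\|A^{-2}\phi\|_Y+\|\nabla A^{-2}\phi\|_Y\le C2^{-l/2}.
\end{gather*}
The contribution of $g_1$ is at most $\int_I\|P_lg_1(v)\|_2\,dt$, whose $\ell^2$-norm in $l$ is at most $C\ep$. We split
\[
g_2(v)=g_2(v_{\le l})+\big[g_2(v_{\le j})-g_2(v_{\le l})\big]+\big[g_2(v)-g_2(v_{\le j})\big].
\]
The first term lies in $H^1_0$, because $v_{\le l}$ is bounded. For this term we write $\phi=(1-\Delta)A^{-2}\phi$ and integrate by parts once. By \eqref{hol} and \eqref{low}, the first two terms then contribute at most
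\[
CX_n^{p_S-1}\Big(\sum_{i\le l}2^{\frac{i-l}2}c_i+\sum_{l<i\le j}2^{\frac{l-i}2}c_i\Big).
\]
The third term is bounded pointwise by $C|v_{\le j}|^{p_S-1}|v_{>j}|+C|v_{>j}|^{p_S}$. By \eqref{high}, it contributes at most
\[
CX_n^{p_S}\big(2^{\frac{l-j}2}+2^{p_S\alpha(l-j)}\big).
\]
We take the $\ell^2$-norm over $l\le j$ and use $\|z(t_I)\|_2\le C\ep$. This gives \eqref{key}.

\smallskip
{\bf Step 4: conclusion.} We may assume $X_0\le2C_2\ep$. If $X_n\le2C_2\ep$, then $X_{n+1}\le4C_2\ep$, and \eqref{key} improves this to $X_{n+1}\le2C_2\ep$ when $\ep_0$ is small. So the bound holds for all $n$. Taking $I=[0,T]$ and $j=n\to\infty$, we find $\sum_lc_l([0,T])^2\le C\ep^2$. Hence $\sum_lP_lz$ converges uniformly in $L^2$, which proves the continuity. We also get $\|v\|_Z\le C\ep$.

Let $\tilde v,\tilde z$ correspond to a second solution with the same data. Put $w=v-\tilde v$ and $I=[0,t_1]$. Since $r<q<2^*$, the norm $\|w\|_Y\le\|w\|_{L^r(I;L^q)}$ is finite. By \eqref{str2}, duality as in Step 3, and \eqref{hol},
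\begin{align*}
\sup_I\|w\|_2+\|w\|_Y&\le C\|A^{-1/2}(z-\tilde z)\|_{V(I)}\\
&\le Ct_1\sup_I\|w\|_2+C\ep^{p_S-1}\|w\|_Y.
\end{align*}
Thus $w=0$ on $I$ if $t_1$ and $\ep_0$ are small. Repeating the argument, we cover $[0,T]$.
\end{proof}

\subsection{Existence}
\begin{proof}[Proof of Theorem \ref{tail}]
The functions $f_n(\xi)=f(\max\{-n,\min\{\xi,n\}\})$ satisfy \eqref{lip}. By Proposition \ref{apriori}, the corresponding solutions $u_n$ satisfy \eqref{est1} and \eqref{est2} uniformly in $n$. In particular,
\begin{equation}\label{small}
\|(u_n,\pa_tu_n)(t)\|_{H^1_0\times L^2}\le Cb(1)\le C\delta^{\frac1{p-1}},
\end{equation}
and $\pa_t^2u_n$ is bounded in $H^{-1}$.

By the Arzel\`a--Ascoli and Rellich theorems, a subsequence has a limit $u$ such that $(u_n,\pa_tu_n)(t)\rightharpoonup(u,\pa_tu)(t)$ in $H_0^1\times L^2$ for every $t$, and $u_n\to u$ almost everywhere. Since $f_n(u_n)$ is bounded in $L^\infty(0,T;L^{(p+1)/p})$, it converges to $f(u)$ in $L^1_{\rm loc}$. Thus $u$ solves the equation and takes the data. It inherits \eqref{est1}, \eqref{est2} and \eqref{small} by lower semicontinuity.

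Choose $\delta_0$ so small that the right-hand side of \eqref{small} is at most $\ep_0/2$. By Proposition \ref{unique}, $u$ is a weak solution. Suppose that another weak solution agrees with $u$, together with its time derivative, on $[0,t_1]$. By continuity, its norm stays below $\ep_0$ for a short time after $t_1$. By Proposition \ref{unique}, it agrees with $u$ there too. Hence the two solutions coincide on $[0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\bf(i)}]
Let $2^n\le\rho<2^{n+1}$. Put $d_j^2=D(2^j)^2-D(2^{j+1})^2$ for $j<n$, and $d_n=D(2^n)$. Then
\[
D(2^j)\le\sum_{j\le i\le n}d_i,\qquad\sum_{j\le n}\omega(2^j)d_j^2\le\|(u_0,u_1)\|_\omega^2.
\]
Since $\varphi(2^j)$ grows geometrically,
\begin{align*}
M(\rho)&\le C\sum_{j\le n}\varphi(2^j)D(2^j)\le C\sum_{j\le n}\varphi(2^j)d_j\\
&\le C\|(u_0,u_1)\|_\omega\Big(\sum_{j\le n}\frac{\varphi(2^j)^2}{\omega(2^j)}\Big)^{\frac12}\le C\|(u_0,u_1)\|_\omega W_\omega(\rho).
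\end{align*}
In the last step we used that $\omega\ge1$ is nondecreasing. So \eqref{delta} holds if $c_*$ is small.
\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of Theorem \ref{main} {\bf(ii)}]
We follow the test function method of Ikeda--Sobajima \cite{IS1,IS2}. Since $\Lambda_\omega(T)$ increases to $\Lambda_\omega(\infty)$, we may assume $T<\infty$.

By classical potential theory, there is a positive harmonic function $H$ in $\Omega$, smooth up to the boundary and vanishing there, with $H\asymp\ell(\lr x^2)$ on $\Omega_{\rho_0}$ for some $\rho_0\ge2$. (If $\Omega=\R^N$, take $H=1$.) After enlarging $\rho_0$, the gradient estimate for positive harmonic functions gives $|\nabla H|\le CH/\lr x$ on $\Omega_{\rho_0}$.

Fix a smooth $\zeta$ with $0\le\zeta\le\lr x^2$, $\zeta=0$ outside $\Omega_{\rho_0}$, and $\zeta=\lr x^2$ on $\Omega_{2\rho_0}$. Fix also a smooth nonincreasing $\eta$ with $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[1,\infty)$. For $R\ge1$ and $p'=\frac p{p-1}$, put
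\[
\psi_R=\eta\Big(\frac{\zeta+t}R\Big)^{2p'},\qquad\psi_R^*=\psi_R1_{\{\zeta+t\ge R/2\}}.
\]
Then
\[
|(\pa_t^2-\Delta-\pa_t)(H\psi_R)|\le\frac CRH(\psi_R^*)^{\frac1p},\qquad\iint_{\{\psi_R\ne0\}}H\le CR^{1+\frac N2}\ell(R).
\]

Let $T\ge T_0:=8\rho_0$ and $2\rho_0\le\rho\le T/4$. Take $u_0=0$. Let $u_1$ be the positive multiple of $1_{\Omega_{\rho_0}\setminus\Omega_\rho}H/\omega(\lr x^2)$ for which $\|(0,u_1)\|_\omega=\ep$. Then
\[
m:=\int_\Omega Hu_1\,dx=\ep\Big(\int_{\Omega_{\rho_0}\setminus\Omega_\rho}\frac{H^2}{\omega(\lr x^2)}\,dx\Big)^{\frac12}\ge c\,\ep W_\omega(\rho).
\]
Suppose that a weak solution exists in $(0,T)$, and put $y(R)=\iint|u|^pH\psi_R^*$. For $2\rho\le R<T$, we test the equation with $H\psi_R$ and use H\"older's inequality. This gives
\[
\Big(m+\iint|u|^pH\psi_R\Big)^p\le\frac{C\,y(R)}{R\,\kappa(R)}.
\]
For $\sigma\le R$ we have $\psi_\sigma^*\le\psi_R$, and $\psi_\sigma^*$ vanishes unless $\zeta+t\le\sigma\le2(\zeta+t)$. Hence
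\[
Q(R):=\int_{2\rho}^Ry(\sigma)\frac{d\sigma}\sigma\le\iint|u|^pH\psi_R.
\]
Consequently $\kappa\le C(m+Q)^{-p}Q'$, and integration yields $m^{p-1}\int_{2\rho}^T\kappa\le C$. Since $\kappa(2\sigma)\asymp\kappa(\sigma)$ and $\rho\le T/4$, we conclude that
\begin{equation}\label{nec}
\ep W_\omega(\rho)K_T(\rho)\le C.
\end{equation}
The monotonicity of $\omega$ gives $W_\omega(2\rho)\le CW_\omega(\rho)$. So the supremum of $W_\omega K_T$ over $[2\rho_0,T/4]$ is comparable with $\Lambda_\omega(T)$. If $\ep\Lambda_\omega(T)>C_*$ with $C_*$ large, then \eqref{nec} fails for some $\rho$. The corresponding data have no weak solution in $(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\bf(iii)}]
Since $p>p_S$, we can choose $\mu$ with $2p'-1<\mu<\frac N2$. Fix $x_0\in\Omega$. Let $u_0=0$, and let $u_1=c|x-x_0|^{-\mu}$ on a small ball about $x_0$ and $u_1=0$ elsewhere. Here $c>0$ is chosen so that the norm is $\ep$. If a weak solution exists, we test the equation with $\eta((|x-x_0|^2+t^2)/R^2)^{2p'}$ for small $R$. Young's inequality gives
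\[
c'R^{N-\mu}\le\int_{B(x_0,R/2)}u_1\,dx\le CR^{N+1-2p'}.
\]
This is false as $R\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\omega(\rho)=\rho^\lambda$, large $T$ and $1\le\rho\le1+T$, we have
\[
W_\omega(\rho)\asymp\begin{cases}\rho^{\frac N4-\frac\lambda2}\ell(\rho)&(\lambda<\frac N2),\\(1+\log\rho)^{\frac12}\ell(\rho)&(\lambda=\frac N2),\\1&(\lambda>\frac N2),\end{cases}
\]
and
\[
K_T(\rho)\asymp\begin{cases}\rho^{\frac1{p-1}-\frac N2}/\ell(\rho)&(p>p_F),\\T^{\frac1{p-1}-\frac N2}/\ell(T)&(p<p_F),\\\big(\log\frac{2+2T}\rho\big)^{\frac N2}&(p=p_F,\ \ell\equiv1),\\\log\frac{\ell(2+2T)}{\ell(\rho)}&(p=N=2,\ \Omega\ne\R^2).\end{cases}
\]
Thus, for $p\le p_S$, the function $\Lambda_\omega$ is bounded exactly under \eqref{range}. In the six cases of the table, $\Lambda_\omega(T)$ is comparable with
\begin{gather*}
T^{\frac1{p-1}-\frac{N+2\lambda}4},\qquad T^{\frac1{p-1}-\frac N2}(\log T)^{\frac12},\qquad(\log T)^{\frac{N+1}2},\\
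T^{\frac1{p-1}-\frac N2}/\ell(T),\qquad(\log T)^{\frac N2},\qquad\log\log T,
\end{gather*}
respectively. All the assertions on $T_\lambda(\ep)$ now follow from Theorem \ref{main}.

It remains to prove \eqref{wee}. Let $0<\lambda<\frac N2$. Since $b(\rho)\le C\sum_{\rho'\le\rho}(\rho'/\rho)^{N/4}D(\rho')$, Young's inequality for sequences gives
\[
\sum_\rho\rho^\lambda b(\rho)^2\le C\sum_\rho\rho^\lambda D(\rho)^2\le C\|(u_0,u_1)\|_\lambda^2.
\]
Consider the region $\rho\le\max\{1+t,\lr x^2\}<2\rho$. There, either $\rho\le1+t<2\rho$, or $1+t\le\rho$ and $x\in\Omega_\rho$. By \eqref{est1} and \eqref{est2}, this region contributes at most $C\rho^\lambda b(\rho)^2$ to \eqref{wee}. Summing over $\rho$ gives the estimate.

If $\lambda=0$, then $\theta\ge1$. By \eqref{GN} and \eqref{small}, $\|u_n\|_{p+1}^{p+1}\le C\delta\|\nabla u_n\|_2^2$. So the nonlinear terms can be absorbed in Lemma \ref{energy} with $\chi=1$ and $a=0$. This gives \eqref{wee} for $u_n$, and hence for $u$.
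\end{proof}

\section{Remark on one-dimensional case}\label{oned}
No Hardy inequality was used above, and Subsection \ref{st} is not needed when $N\le2$. Apart from that subsection, the domain enters the proofs of Theorems \ref{main} and \ref{tail} only through three facts:
\begin{itemize}
\item $\ell(1)=1$, $\ell$ is nondecreasing, and $\ell(\rho)/\rho$ is nonincreasing;
\item $e^{\tau\Delta/20}1\le C\ell(\lr x^2)/\ell(\tau)$ for $\tau\ge1$;
\item there is a positive harmonic function which vanishes on $\pa\Omega$ and is comparable with $\ell(\lr x^2)$ at infinity.
\end{itemize}
For $N=1$ these hold on $\Omega=\R$ with $\ell=1$, and on $\Omega=(0,\infty)$ with $\ell(\rho)=\rho^{1/2}$. So both theorems remain true in these two cases. Evaluating $\Lambda_\omega(\infty)$ as above, we obtain the following result. It includes the endpoint $p=1+\frac4{1+2\lambda}$, which is not covered in \cite[Section 4]{S}.

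\begin{theorem}
Let $\lambda\ge0$. Put $p_0=3$ if $\Omega=\R$, and $p_0=2$ if $\Omega=(0,\infty)$. Suppose that $f$ satisfies \eqref{assf} with $p>p_0$ and $p\ge1+\frac4{1+2\lambda}$. Then $T_*(u_0,u_1)=\infty$ whenever $\|(u_0,u_1)\|_\lambda$ is small. For $f(u)=|u|^p$ this conclusion fails for every other $p>1$.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{BSS} M.D. Blair, H.F. Smith, C.D. Sogge, {\it Strichartz estimates for the wave equation on manifolds with boundary}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 26} (2009), 1817--1829.
\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, {\it Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. {\bf 126} (2004), 569--605.
\bibitem{BLP} N. Burq, G. Lebeau, F. Planchon, {\it Global existence for energy critical waves in 3-D domains}, J. Amer. Math. Soc. {\bf 21} (2008), 831--845.
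\bibitem{GS} A. Grigor'yan, L. Saloff-Coste, {\it Dirichlet heat kernel in the exterior of a compact set}, Comm. Pure Appl. Math. {\bf 55} (2002), 93--133.
\bibitem{HKN} N. Hayashi, E.I. Kaikina, P.I. Naumkin, {\it Damped wave equation with super critical nonlinearities}, Differential Integral Equations {\bf 17} (2004), 637--652.
\bibitem{IIOW} M. Ikeda, T. Inui, M. Okamoto, Y. Wakasugi, {\it $L^p$-$L^q$ estimates for the damped wave equation and the critical exponent for the nonlinear problem with slowly decaying data}, arXiv:1710.06538.
\bibitem{IOg} M. Ikeda, T. Ogawa, {\it Lifespan of solutions to the damped wave equation with a critical nonlinearity}, J. Differential Equations {\bf 261} (2016), 1880--1903.
\bibitem{IS1} M. Ikeda, M. Sobajima, {\it Sharp upper bound for lifespan of solutions to some critical semilinear parabolic, dispersive and hyperbolic equations via a test function method}, Nonlinear Anal. {\bf 182} (2019), 57--74.
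\bibitem{IS2} M. Ikeda, M. Sobajima, {\it Remark on upper bound for lifespan of solutions to semilinear evolution equations in a two-dimensional exterior domain}, J. Math. Anal. Appl. {\bf 470} (2019), 318--326.
\bibitem{ISTW} M. Ikeda, M. Sobajima, K. Taniguchi, Y. Wakasugi, {\it Lifespan estimates for semilinear damped wave equation in a two-dimensional exterior domain}, arXiv:2305.05124.
\bibitem{ITW} M. Ikeda, K. Taniguchi, Y. Wakasugi, {\it Global existence and asymptotic behavior for semilinear damped wave equations on measure spaces}, arXiv:2106.10322.
\bibitem{Ik} R. Ikehata, {\it Two dimensional exterior mixed problem for semilinear damped wave equations}, J. Math. Anal. Appl. {\bf 301} (2005), 366--377.
\bibitem{IO} R. Ikehata, M. Ohta, {\it Critical exponents for semilinear dissipative wave equations in $\R^N$}, J. Math. Anal. Appl. {\bf 269} (2002), 87--97.
\bibitem{In} T. Inui, {\it The Strichartz estimates for the damped wave equation and the behavior of solutions for the energy critical nonlinear equation}, arXiv:1903.05887.
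\bibitem{IW} T. Inui, Y. Wakasugi, {\it Endpoint Strichartz estimate for the damped wave equation and its application}, arXiv:1903.05891.
\bibitem{KT} H. Koch, D. Tataru, {\it Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. {\bf 58} (2005), 217--284.
\bibitem{LaZ} N.-A. Lai, Y. Zhou, {\it The sharp lifespan estimate for semilinear damped wave equation with Fujita critical power in higher dimensions}, J. Math. Pures Appl. {\bf 123} (2019), 229--243.
\bibitem{LiZ} T.-T. Li, Y. Zhou, {\it Breakdown of solutions to $\Box u+u_t=|u|^{1+\alpha}$}, Discrete Contin. Dynam. Systems {\bf 1} (1995), 503--520.
\bibitem{LMZZ} C. Liu, F. Meng, C. Zhang, C. Zhao, {\it Well-posedness and pullback attractors for weakly damped wave equations with time-dependent low-regularity forcing}, arXiv:2611.41243.
\bibitem{MSS} G. Mockenhaupt, A. Seeger, C.D. Sogge, {\it Local smoothing of Fourier integral operators and Carleson--Sj\"olin estimates}, J. Amer. Math. Soc. {\bf 6} (1993), 65--130.
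\bibitem{NO} M. Nakao, K. Ono, {\it Existence of global solutions to the Cauchy problem for the semilinear dissipative wave equations}, Math. Z. {\bf 214} (1993), 325--342.
\bibitem{OT} T. Ogawa, H. Takeda, {\it Non-existence of weak solutions to nonlinear damped wave equations in exterior domains}, Nonlinear Anal. {\bf 70} (2009), 3696--3701.
\bibitem{SS} H.F. Smith, C.D. Sogge, {\it On the $L^p$ norm of spectral clusters for compact manifolds with boundary}, Acta Math. {\bf 198} (2007), 107--153.
\bibitem{S} M. Sobajima, {\it Global existence of solutions to semilinear damped wave equation with slowly decaying initial data in exterior domain}, Differential Integral Equations {\bf 32} (2019), 615--638.
\bibitem{TY} G. Todorova, B. Yordanov, {\it Critical exponent for a nonlinear wave equation with damping}, J. Differential Equations {\bf 174} (2001), 464--489.
\bibitem{Z} Q.S. Zhang, {\it A blow-up result for a nonlinear wave equation with damping: the critical case}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 333} (2001), 109--114.
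\bibitem{Cl} {\it Sharp $L^p$ bounds for spectral clusters on compact manifolds with boundary}, preprint, arXiv:2612.43610.
\end{thebibliography}
\end{document}
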